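\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gldim}{gl\,dim}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Xs}{X^{\mathbf s}}

\title[Non-commutative resolutions: a short proof]{A short proof that quotient singularities for reductive groups have non-commutative resolutions}
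\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\v{S}penko and Van den Bergh proved that the quotient of a smooth affine variety by a reductive group carries an algebra of covariants of finite global dimension. For many quasi-symmetric representations they obtained a (twisted) non-commutative crepant resolution.

We give short proofs of these results, for the same algebras. For representations we use induction on the Euclidean distance from a weight to a convex set. Smooth varieties are then handled by retracting a formal neighbourhood, and crepancy follows from duality on a GIT quotient of the product with the flag variety.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper we give a short proof of the existence theorem for non-commutative resolutions due to \v{S}penko and Van den Bergh \cite{SVdB}, including its explicit and crepant forms. Terminology is fixed in \S\ref{ss:terms} and the results appear in \S\ref{ss:general}--\S\ref{ss:crepant}. In \S\ref{ss:earlier} we explain what is simplified and what is borrowed.

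The base field $k$ is algebraically closed and has characteristic zero. Reductive groups need not be connected, and representations are finite dimensional.

\subsection{Resolutions and algebras of covariants}\label{ss:terms}
Let $Z$ be a normal noetherian domain. A \emph{twisted non-commutative resolution} (twisted NCR) of $Z$ is a non-zero $Z$-algebra $\Lambda$ of finite global dimension which is finitely generated and reflexive as a module, and Azumaya in codimension one. Its \emph{index} is that of its generic fibre. One omits ``twisted'' when $\Lambda=\End_Z(M)$ with $M$ reflexive. One adds \emph{crepant}, and writes NCCR, when $Z$ is Gorenstein and $\Lambda$ is a maximal Cohen-Macaulay $Z$-module.

Let a reductive group $G$ act on a smooth affine variety $X$. A representation $U$ gives a \emph{module of covariants} $M_X(U)=(U\otimes k[X])^G$ and an \emph{algebra of covariants} $M_X(\End U)$. We usually drop the subscript. Let $\Xs$ be the set of points with closed orbit and trivial stabilizer. The action is \emph{generic} if $\Xs$ is non-empty and its complement has codimension at least two.

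\subsection{The general result}\label{ss:general}
The main theorem is \cite[Thm 1.3.1]{SVdB}.

\begin{theorem}\label{thm:main} (See \S\ref{ss:proofmain} below.)
For every action of a reductive group $G$ on a smooth affine variety there is a representation $U$, having the trivial representation as a summand, with $\gldim M(\End U)<\infty$.
\end{theorem}

For a generic action this algebra is an NCR of $k[X]^G$ by Lemma \ref{lem:generic}. The version for projective varieties is Remark \ref{rem:proj}.

\subsection{Explicit resolutions for representations}\label{ss:explicit}
The following notation is used in the whole paper. Let $T\subset B$ be a maximal torus and a Borel subgroup of the identity component $G_e$. We take the roots of $B$ to be negative, and we write $X(T)^+$ for the dominant weights and $\bar\rho$ for the half sum of the positive roots. For $\chi\in X(T)^+$ put $V(\chi)=\Ind_B^G\chi$. If $G$ is connected this is the simple module of highest weight $\chi$.

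The finite group $\cW=N_G(T)/T$ acts on $E=X(T)\otimes\RR$. We fix a $\cW$-invariant inner product on $E$ and use it to view one-parameter subgroups of $T$ as elements of~$E$.

Let $W$ be a representation with weights $\beta_1,\dots,\beta_d$, and let $R=\Sym W$. Put
\[
\Sigma=\Big\{\sum_i a_i\beta_i\Bigm| -1<a_i\le 0\Big\},\qquad
\bar\Sigma=\Big\{\sum_i a_i\beta_i\Bigm| -1\le a_i\le 0\Big\}.
\]
One calls $W$ \emph{quasi-symmetric} if the weights on each line through $0$ add up to zero.

\begin{theorem}\label{thm:linear} (See \S\ref{ss:prooflinear} below.)
Let $\Delta\subset E$ be compact, convex and $\cW$-invariant, and let $\nabla$ be one of the following sets:
\begin{enumerate}
\item[(a)] $\bar\Sigma+\Delta$;
\item[(b)] $\Sigma+\Delta$;
\item[(c)] $\frac12\bar\Sigma+\Delta$, provided $W$ is quasi-symmetric.
\end{enumerate}
Put
\[
\cL=X(T)^+\cap(-\bar\rho+\nabla),\qquad U=\bigoplus_{\chi\in\cL}V(\chi).
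\]
Then $\Lambda=(\End U\otimes R)^G$ has finite global dimension.
\end{theorem}

For connected $G$, cases (b) and (c) are \cite[Thms 1.5.1, 1.6.1]{SVdB}. Case (a) suffices for Theorem \ref{thm:main}.

\subsection{Crepant resolutions for representations}\label{ss:crepant}
Let $G$ be connected, let $A$ be a finite central subgroup acting trivially on $W$, and let $\mu$ be a character of $A$. Denote by $i_\mu$ the greatest common divisor of the dimensions of the representations of $G$ on which $A$ acts by $\mu$. For $\varepsilon\in E$ put
\[
\bar\Sigma_\varepsilon=\{y\in\bar\Sigma\mid y-r\varepsilon\in\bar\Sigma\text{ for some }r>0\}.
\]

\begin{theorem}\label{thm:crepant} (See \S\ref{s:crepancy} below.)
Suppose that $W$ is quasi-symmetric and that $\varepsilon$ is fixed by $\cW$. Put
\[
\cL=\{\chi\in X(T)^+\cap(-\bar\rho+\tfrac12\bar\Sigma_\varepsilon)\mid \chi|_A=\mu\},\qquad
U=\bigoplus_{\chi\in\cL}V(\chi)
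\]
and $\Lambda=(\End U\otimes R)^G$.
\begin{enumerate}
\item The algebra $\Lambda$ has finite global dimension.
\item If $\cL\neq\emptyset$ and $G/A$ acts generically on $\Spec R$, then $\Lambda$ is a twisted NCR of $R^G$ of index $i_\mu$. For trivial $\mu$ it is an NCR.
\item If moreover no point of $\bar\rho+\cL$ lies on a facet of $\frac12\bar\Sigma$ parallel to $\varepsilon$, then this resolution is crepant.
\end{enumerate}
\end{theorem}

This is \cite[Thms 1.6.2--1.6.4]{SVdB}, with one correction. Facets are closed here, so the hypothesis in (3) is the one used in the proof of \cite[Thm 1.6.4]{SVdB}. The printed hypothesis \cite[(1.5)]{SVdB} implies it when $\varepsilon$ is zero or is parallel to no facet, which covers the applications given there. For other $\varepsilon$ the printed hypothesis can be too weak, as we show in \S\ref{s:counter}.

\subsection{Relation with earlier work}\label{ss:earlier}
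We keep the strategy of \cite[\S11]{SVdB}, which is to relate modules of covariants by pushing Koszul complexes forward from $G/B$. This is an instance of the geometric technique of Kempf, Lascoux and Weyman \cite{Weyman}. No result of \cite{SVdB} is assumed. The proof is simplified in four places.

\smallskip
(1) In \cite{SVdB} weights are ordered by a dilation factor and a count of extremal coefficients. Separating hyperplanes come from an appendix on Minkowski sums, and the quasi-symmetric case needs a further computation. Dilations are also used in \cite{HLS,HZ}. We order weights by their distance to the closure of $\nabla$. The nearest point provides the hyperplane, and one inequality settles (a) and (c) together. A short counting argument remains only for the boundary in (b).

The closest recent work is that of Bu, P\u{a}durariu and Toda \cite{BPT}. They decompose the derived categories of quasi-symmetric stacks and order the pieces by the norm of a cocharacter. Our induction is an idea of the same kind, and we claim no priority for it in the quasi-symmetric case. Choosing a direction by means of a norm goes back to the theory of instability \cite{Kempf}.

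\smallskip
(2) We never write down the pushed forward complexes. We only record whether an object is perfect, and we do so for all weights, dominant or not. This removes the twisted differentials and the root system lemmas of \cite[Apps.\ A, D]{SVdB}. Disconnected groups need no separate argument once one uses $\Ind_B^G\chi$, as is done in \cite{SVdB2}.

\smallskip
(3) The passage from representations to smooth varieties rests in \cite[\S4.2--4.3]{SVdB} on Luna's slice theorem. We use the infinitesimal lifting property instead. As a result, Bott's theorem and Hilbert's finiteness theorem are the only substantial inputs to Theorems \ref{thm:main} and \ref{thm:linear}. Their complete proofs are in \S\ref{ss:restrict} and \S\ref{s:gldim}, which can be read on their own.

\smallskip
(4) For crepancy \cite{SVdB} invokes Van den Bergh's Cohen-Macaulayness theorem \cite{VdB}. We prove the case that is needed from two general tools, the quantization theorem and Grothendieck duality. Teleman \cite{Teleman} combines these tools to study the singularities of the quotient itself. Multiplying by a flag variety is the ``shift desingularization'', which he traces to Seshadri. We have not seen these devices used to derive Van den Bergh's criterion.

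\section{Modules of covariants}
\subsection{Generic actions}
The following is standard (cf.\ \cite[\S4.1]{SVdB}).

\begin{lemma}\label{lem:generic}
Let $A\subset G$ be a finite central subgroup such that $G/A$ acts generically on a smooth affine variety $X$. Let $U\ne0$ be a representation on which $A$ acts by a character $\mu$. Then $M(\End U)$ is reflexive over $Z=k[X]^G$ and Azumaya in codimension one. If $\mu$ is trivial then $M(U)$ is reflexive and $M(\End U)=\End_Z M(U)$. If $X$ is a representation then the index of $M(\End U)$ is $i_\mu$.
\end{lemma}
\begin{proof}
The set $\Xs$ is a principal $G/A$-bundle over an open set $Y\subset\Spec Z$ \cite{Luna}. By the codimension hypothesis, for a representation $V$ of $G/A$ the module $M(V)$ consists of the sections of the associated vector bundle on $Y$. In particular $\cO(Y)=Z$. Since $Z$ is normal, the complement of $Y$ has codimension at least two. This gives all claims but the last.

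By descent and Morita theory, coherent modules over the Azumaya algebra on $Y$ correspond to sheaves $U\otimes\cN$ on $\Xs$, where $\cN$ is coherent and $G$-equivariant and $A$ acts on it by $\mu^{-1}$. The index is the greatest common divisor of the ranks of such $\cN$. Taking $\cN=V^*\otimes\cO$ shows that it divides $i_\mu$. Conversely, any $\cN$ extends to $X$, where it has a finite resolution by equivariant vector bundles on which $A$ acts by $\mu^{-1}$. Their fibres at $0$ are representations of $G$, so their ranks are divisible by $i_\mu$.
\end{proof}

\subsection{Restricting to smooth subvarieties}\label{ss:restrict}
\begin{proposition}\label{prop:restrict}
Let $X\subset\Spec R$ be a smooth closed $G$-stable subvariety and let $U$ be a representation. Put $\Lambda=(\End U\otimes R)^G$ and $\Gamma=M_X(\End U)$. Then $\gldim\Gamma\le\gldim\Lambda$.
\end{proposition}
\begin{proof}
Let $I$ be the ideal of $X$. Put $J_n=(\End U\otimes I^n)^G$ and $\hat\Lambda=\varprojlim\Lambda/J_n$. Then $\Lambda/J_n=(\End U\otimes R/I^n)^G$, and in particular $\Lambda/J_1=\Gamma$.

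We first show that the ring map $\hat\Lambda\to\Gamma$ has a section. Suppose given an equivariant algebra section $R/I\to R/I^n$. Since $X$ is smooth, its lifts to $R/I^{n+1}$ form a non-empty affine space under $\Der(R/I,I^n/I^{n+1})$. Evaluation on $W$ identifies this space with a $G$-stable affine subspace of the rational $G$-module $\Hom(W,R/I^{n+1})$. The Reynolds operator therefore produces an equivariant lift. By induction we get compatible sections for all $n$. Now tensor with $\End U$, take invariants and pass to the limit.

Next, $\hat\Lambda$ is the completion of $\Lambda$ at the ideal $\mathfrak a=I^G$ of $R^G$. Indeed, by Hilbert's finiteness theorem for the Rees algebra of $I$, the graded algebra $\bigoplus_n(I^n)^G$ and its module $\bigoplus_nJ_n$ are finitely generated. If both are generated in degrees at most $c$, where $c\ge1$, then $J_{c(m+1)}\subset\mathfrak a^m\Lambda\subset J_m$ for all $m$.

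Let $N,N'$ be finitely generated $\Gamma$-modules. Restriction of scalars along the maps $\Gamma\to\hat\Lambda\to\Gamma$ exhibits $\Ext^i_\Gamma(N,N')$ as a retract of $\Ext^i_{\hat\Lambda}(N,N')$. As $\mathfrak a$ kills $N$ and $N'$, flat base change identifies the latter with $\Ext^i_\Lambda(N,N')$. Since $\Gamma$ is noetherian, the inequality follows.
\end{proof}

\subsection{Cohen-Macaulayness}
In this subsection $G$ is connected and $X=\Spec R$. We recall the two tools. Let $Y$ be a smooth $G$-variety, projective over an affine variety, with an ample linearization. Let $\cE$ be an equivariant line bundle on $Y$.

\smallskip
\emph{Quantization} (\cite[\S2]{Teleman}, in the form given in \cite[\S1, Thm 3.29]{HL}). If a one-parameter subgroup $\lambda$ fixes $y\in Y$, let $\eta(\lambda,y)$ be the sum of its positive weights on $T_y^*Y$ minus the sum of its positive weights on $\operatorname{Lie}G$. Suppose that for all such pairs with $\lambda$ non-trivial, the weight of $\lambda$ on the fibre $\cE_y$ is less than $\eta(\lambda,y)$. Then restriction $H^*(Y,\cE)^G\to H^*(Y^{ss},\cE)^G$ is an isomorphism.

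\smallskip
\emph{Duality} \cite{Nironi}. Let $\cZ$ be a smooth Deligne-Mumford stack of pure dimension, proper over an affine variety $\Spec Z$ with dualizing complex $\omega^\bullet$. Then for a line bundle $\cE$ on $\cZ$ one has
\[
\RHom_Z(R\Gamma(\cZ,\cE),\omega^\bullet)\cong R\Gamma(\cZ,\cE^{-1}\otimes\omega_\cZ)[\dim\cZ].
\]

Put $h(\lambda)=\sum_i\max(0,(\lambda,\beta_i))$. If $\sum_i\beta_i=0$ then $h(\lambda)=h(-\lambda)$ and $\bar\Sigma=-\bar\Sigma$, and $h(\lambda)$ is the maximum of $(\lambda,-)$ on $\bar\Sigma$.

\begin{proposition}\label{prop:CM}
Suppose $\sum_i\beta_i=0$, and let $\chi\in X(T)^+$ satisfy
\begin{equation}\label{eq:critical}
(\nu,\chi+2\bar\rho)<h(\nu)\qquad\text{for all dominant }\nu\in E-\{0\}.
\end{equation}
Then
\[
\RHom_{R^G}(M(V(\chi)),\omega^\bullet)\cong M(V(\chi)^*)[d-\dim G].
\]
In particular $M(V(\chi))$ is maximal Cohen-Macaulay or zero.
\end{proposition}
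\begin{proof}
Put $Y=X\times G/B$ and $m=\dim G/B$. A weight $\psi$ gives an equivariant line bundle $\cO(\psi)$ on $Y$, and $\omega_Y=\cO(-2\bar\rho)$. We linearize $Y$ by $\cO(\theta)$, where $\theta$ is a strictly dominant weight lying in no proper subspace of $E$ spanned by some of the $\beta_i$. Any pair $(\lambda,y)$ with $\lambda$ fixing $y$ is conjugate to one where $y=(x,B)$ and $\lambda$ lies in $T$. So we only consider pairs of this form, with $\lambda\neq0$.

\emph{Semistable points are stable.} Suppose that $\lambda$ fixes a semistable point $(x,B)$. Then some $f\in R$ of weight $-n\theta$, with $n>0$, does not vanish at $x$. All coordinates with $(\lambda,\beta_i)\ne0$ vanish at $x$. Hence $\theta$ is in the span of the $\beta_i$ orthogonal to $\lambda$, contrary to its choice. Closed orbits in $Y^{ss}$ have reductive stabilizers, and we have just shown that these contain no non-trivial torus. They are therefore finite, and so every orbit in $Y^{ss}$ is closed with finite stabilizer. Thus $\cZ=[Y^{ss}/G]$ is a smooth Deligne-Mumford stack, proper over $\Spec R^G$. It is empty or of dimension $d+m-\dim G$, and $\omega_\cZ=\cO(-2\bar\rho)$.

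\emph{Quantization applies to $\cO(\chi)$ and $\cO(-\chi-2\bar\rho)$.} The weights of $T_y^*Y$ are the $\beta_i$ and the negative roots, so
\[
\eta(\lambda,y)=h(\lambda)-\sum_{\alpha>0}\max(0,(\lambda,\alpha))
=h(\lambda)-(\lambda,\bar\rho)-\tfrac12\sum_{\alpha>0}|(\lambda,\alpha)|.
\]
Our two weights are $\pm(\chi+\bar\rho)-\bar\rho$. The required inequality thus reads
\[
(\pm\lambda,\chi+\bar\rho)+\tfrac12\sum_{\alpha>0}|(\lambda,\alpha)|<h(\lambda).
\]
Let $\nu$ be the dominant conjugate of $\pm\lambda$. The first term is at most $(\nu,\chi+\bar\rho)$, the second equals $(\nu,\bar\rho)$, and $h(\lambda)=h(\nu)$. So the inequality follows from \eqref{eq:critical}.

Quantization and Bott's theorem now give
\[
R\Gamma(\cZ,\cO(\chi))=M(V(\chi)),\qquad
R\Gamma(\cZ,\cO(-\chi-2\bar\rho))=M(V(\chi)^*)[-m],
\]
and duality yields the stated isomorphism. A finitely generated module whose dual is concentrated in one degree is Cohen-Macaulay, and $M(V(\chi))$ is torsion free.
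\end{proof}

\section{A counterexample}\label{s:counter}
This section explains the wording of Theorem \ref{thm:crepant}(3) and is not used elsewhere. For a torus, with $A$ trivial, \cite[(1.5)]{SVdB} asks that $\frac12((\bar\Sigma_\varepsilon\cap\bar\Sigma_{-\varepsilon})\setminus\Sigma)$ contain no weight.

Let $G=G_m^2$ and let $W$ have weights $\pm(1,0),\pm(0,1),\pm(1,1)$. This representation is quasi-symmetric and generic, and $\frac12\bar\Sigma$ is the hexagon with these six vertices. Take $\varepsilon=(1,0)$. The set above consists of the two \emph{open} horizontal edges, so it contains no weight.

However $\cL$ contains $(1,1)$ and $(0,-1)$, so the module of covariants of weight $(1,2)$ is a summand of $\Lambda$. Invert the product of the two variables of weights $\pm(1,0)$. Up to adjoining a Laurent variable, this summand becomes the module of covariants of weight $2$ for $G_m$ acting with weights $1,1,-1,-1$. Over this conifold only the weights $0,\pm1$ give Cohen-Macaulay modules. Hence $\Lambda$ is not crepant.

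\section{Proofs of the main results: finite global dimension}\label{s:gldim}
\subsection{Preliminaries}
Let $\nabla,\cL,U,\Lambda$ be as in Theorem \ref{thm:linear}. We may assume $U\ne0$. For $\lambda\in E$ and $S\subset\{1,\dots,d\}$ put
\[
I_\lambda=\{i\mid(\lambda,\beta_i)>0\},\qquad \beta_S=\sum_{i\in S}\beta_i.
\]
The functor $\Hom_G(U,-)=\Hom_{G,R}(U\otimes R,-)$ from $G$-equivariant $R$-modules to right $\Lambda$-modules is exact. For a $B$-equivariant $R$-module $N$ put
\[
F(N)=\Hom_G(U,\RInd_B^GN),
\]
where $\RInd_B^GN$ is the cohomology complex of the associated sheaf on $G/B$. Then $F$ takes short exact sequences to distinguished triangles in the derived category of right $\Lambda$-modules.

Put $\Pi=\bar\rho+X(T)$. This set is stable under the Weyl group $\cW_e\subset\cW$ of $G_e$. For $x\in\Pi$ let $x^+$ be the dominant point of $\cW_ex$, and let $k_x$ be the one-dimensional $B$-module of weight $x-\bar\rho$. Bott's theorem \cite[II.5.5]{Jantzen}, followed by the exact functor $\Ind_{G_e}^G$, says that $\RInd_B^Gk_x$ is zero if $x$ is orthogonal to a root, and is a shift of $V(x^+-\bar\rho)$ otherwise. Accordingly $F(k_x\otimes R)$ is zero or a shift of
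\[
P_\chi=\Hom_G(U,V(\chi)\otimes R),\qquad \chi=x^+-\bar\rho.
\]
Call $x\in\Pi$ \emph{bad} if $F(k_x\otimes R)$ is not a perfect complex. We record two consequences.
\begin{enumerate}
\item[(i)] The set of bad points is $\cW_e$-invariant. It is disjoint from $\nabla$, because $P_\chi$ is a summand of $\Lambda$ for $\chi\in\cL$.
\item[(ii)] If $N$ has no weight in $-\bar\rho+\nabla$ then $F(N)=0$.
\end{enumerate}
For (ii), write $N$ as a union of finite dimensional $B$-modules. These are filtered by modules $k_x$ with $x\notin\nabla$, so it suffices that $\Hom_G(U,V(\chi))=0$ for $\chi\notin\cL$. This holds because $\nabla$ is $\cW$-invariant and the highest weights $\chi'$ of $V(\chi)|_{G_e}$ satisfy $\chi'+\bar\rho\in\cW(\chi+\bar\rho)$.

\subsection{Moving bad points}
\begin{lemma}\label{lem:koszul}
Let $x$ be bad, and let $\lambda\in E$ satisfy $(\lambda,x)<(\lambda,y)$ for all $y\in\Pi\cap\nabla$. Then $x+\beta_S$ is bad for some non-empty $S\subset I_\lambda$.
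\end{lemma}
\begin{proof}
By (i) we may apply an element of $\cW_e$ to both $x$ and $\lambda$, and so assume $\lambda$ antidominant. Then the weight vectors indexed by $I_\lambda$ span a $B$-submodule $K\subset W$. The weights of $N=k_x\otimes\Sym(W/K)$ have the form $z-\bar\rho$ with $z\in\Pi$ and $(\lambda,z)\le(\lambda,x)$. So $F(N)=0$ by (ii).

The Koszul resolution of $N$ has terms $k_x\otimes\wedge^jK\otimes R$. The $j$-th term has a filtration with quotients $k_{x+\beta_S}\otimes R$, where $S\subset I_\lambda$ and $|S|=j$. If no $x+\beta_S$ with $S\ne\emptyset$ were bad, then $F$ would send all terms with $j>0$ to perfect complexes. The same would then hold for $j=0$, so $x$ would not be bad.
\end{proof}

Let $C$ be the closure of $\nabla$. It is compact and convex.

\begin{lemma}\label{lem:convex}
If $(\lambda,-)$ attains its minimum on $C$ at $p$, then $p+\beta_S\in C$ for all $S\subset I_\lambda$.
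\end{lemma}
\begin{proof}
When $p$ is decomposed in a Minkowski sum, each of its components minimizes $(\lambda,-)$ on the corresponding summand. In cases (a) and (b) we have $C=\Delta+\sum_i[-1,0]\beta_i$. For $i\in S$ the $i$-th component of $p$ is $-\beta_i$, and adding $\beta_i$ turns it into $0$.

In case (c) we have $C=\Delta+\sum_\ell[-\frac12,\frac12]\gamma_\ell$. Here $\ell$ runs through the lines spanned by weights, and $\pm\gamma_\ell$ are the sums of the weights on the two halves of $\ell$. Choose the signs so that $(\lambda,\gamma_\ell)\ge0$. If $\ell$ contains some $\beta_i$ with $i\in S$, then the $\ell$-component of $p$ is $-\frac12\gamma_\ell$, while the sum of these $\beta_i$ lies in $[0,1]\gamma_\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}\label{ss:prooflinear}
The first two steps show that no point is bad.

\smallskip
\emph{Step 1. If there is a bad point, there is one in $C$.} As $\Pi$ is a translate of a lattice, there is a bad point $x$ at minimal distance from $C$. Suppose $x\notin C$. Let $p\in C$ be the point nearest to $x$ and put $\lambda=p-x$. By convexity
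\[
(\lambda,x)<(\lambda,p)\le(\lambda,y)\qquad\text{for all }y\in C.
\]
Lemma \ref{lem:koszul} gives a bad point $x+\beta_S$ with $\emptyset\ne S\subset I_\lambda$, so that $(\lambda,\beta_S)>0$. By Lemma \ref{lem:convex} and convexity, $C$ contains $p+(1-t)\beta_S$ for $0\le t\le1$. For small $t>0$ we get
\[
\operatorname{dist}(x+\beta_S,C)\le\|\lambda-t\beta_S\|<\|\lambda\|=\operatorname{dist}(x,C),
\]
contradicting the choice of $x$.

In cases (a) and (c) we have $C=\nabla$, so by (i) there are no bad points.

\smallskip
\emph{Step 2. In case (b), $C$ contains no bad point.} Suppose it does. Among all bad $x\in C$ and all expressions
\[
x=\delta+\sum_ia_i\beta_i,\qquad\delta\in\Delta,\quad -1\le a_i\le0,
\]
choose one for which $J=\{i\mid a_i=-1\}$ has the fewest elements. Consider the closed convex polyhedron
\[
D=\operatorname{conv}(\Pi\cap\nabla)+\sum_{i\notin J}\RR_{\le0}\,\beta_i.
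\]
We claim that $x\notin D$. Otherwise, as $\nabla$ is convex, $x=\delta'+\sum_ib_i\beta_i$ with $\delta'\in\Delta$, all $b_i\le0$, and $b_i>-1$ for $i\in J$. For small $t>0$ we have $-1<(1-t)a_i+tb_i\le0$ for all $i$. Averaging the two expressions then gives $x\in\nabla$, contrary to (i).

Choose $\lambda$ with $(\lambda,x)<(\lambda,y)$ for all $y\in D$. Since $(\lambda,-)$ is bounded below on $D$, we have $I_\lambda\subset J$. Lemma \ref{lem:koszul} gives a bad point $x+\beta_S$ with $\emptyset\neq S\subset J$. It has an expression as above in which $J$ is replaced by $J\setminus S$. This is a contradiction.

\smallskip
\emph{Step 3. Conclusion.} Every $P_\chi$ now has finite projective dimension. Any representation $V$ is a summand of $\Ind_{G_e}^GV$, which is a sum of modules $V(\chi)$. So $\Hom_G(U,V\otimes R)$ has finite projective dimension for all $V$. Applying $\Hom_G(U,-)$ to the Koszul resolution $U\otimes\wedge^\bullet W\otimes R$ of $U$ shows that the same is true of $\Lambda/\Lambda_{>0}=\End_G(U)$.

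Finally, $\Lambda$ is noetherian and non-negatively graded, and $\Lambda_0$ is semisimple. It is standard that the global dimension of such a ring equals the projective dimension of $\Lambda/\Lambda_{>0}$. (Use minimal resolutions for graded modules, and good filtrations for the others.) \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proofmain}
Choose a representation $W\subset k[X]$ which generates this algebra. Then $X$ is a closed subvariety of $\Spec R$. Apply Theorem \ref{thm:linear}(a) with $\Delta$ a closed ball around $0$ containing $\bar\rho$. Then $0\in\cL$, so $U$ contains $V(0)=k[G/G_e]$ and hence the trivial representation. By Proposition \ref{prop:restrict} we have $\gldim M_X(\End U)<\infty$. \qed

\begin{remark}\label{rem:proj}
The representation $U$ depends only on $W$, and this gives the projective version \cite[Thm 1.3.3]{SVdB}. Let $X$ be smooth and projective with an ample linearization. Take for $W$ the sections of a very ample power such that the sets $X_f$ with $f\in W^G$ cover $X^{ss}$. Each $X_f$ is a smooth closed subvariety of the hyperplane $f=1$ in $\Spec R$. So the same $U$ works on every $X_f$.
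\end{remark}

\section{Proofs of the main results: crepancy}\label{s:crepancy}
We prove Theorem \ref{thm:crepant}. For small $r>0$ the sets $\frac12\bar\Sigma_\varepsilon$ and $\frac12\bar\Sigma+r\varepsilon$ contain the same points of $\bar\rho+X(T)$. Apply Theorem \ref{thm:linear}(c) with $\Delta=\{r\varepsilon\}$. As $A$ acts trivially on $R$, the resulting algebra is a product indexed by the characters of $A$, and $\Lambda$ is one of the factors. This proves (1). Together with Lemma \ref{lem:generic} it proves (2).

For (3), note that the weights span $E$ by genericity, so $\bar\Sigma$ has non-empty interior. Let $\chi_1,\chi_2\in\cL$, put $x_j=\chi_j+\bar\rho$, and let $w_0$ be the longest element of $\cW$. Both $x_2$ and $w_0x_1$ lie in $\frac12\bar\Sigma_\varepsilon$. Since $\bar\Sigma=-\bar\Sigma$, the point $y=x_2-w_0x_1$ lies in $\bar\Sigma$.

Suppose that $y$ lies on a facet, with outer normal $\lambda$. Then on $\frac12\bar\Sigma$ the function $(\lambda,-)$ is maximal at $x_2$ and minimal at $w_0x_1$. Both points can be moved in the direction $-\varepsilon$ within $\frac12\bar\Sigma$. The first gives $(\lambda,\varepsilon)\ge0$ and the second gives $(\lambda,\varepsilon)\le0$. So $x_2$ lies on a facet parallel to $\varepsilon$, which is excluded. Hence $y$ is an interior point.

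Let $V(\chi)$ be a summand of $V(\chi_1)^*\otimes V(\chi_2)$. Then $\chi\le\chi_2-w_0\chi_1=y-2\bar\rho$ in the dominance order. For dominant $\nu\ne0$ we obtain
\[
(\nu,\chi+2\bar\rho)\le(\nu,y)<h(\nu).
\]
Thus Proposition \ref{prop:CM} applies to every simple summand of $\End U$, and $\Lambda$ is maximal Cohen-Macaulay. For the trivial summand it gives $\omega^\bullet\cong R^G[d-\dim G]$, so $R^G$ is Gorenstein. \qed

\begin{thebibliography}{99}
\bibitem{BPT} C.~Bu, T.~P\u{a}durariu and Y.~Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.
\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.
\bibitem{HLS} D.~Halpern-Leistner and S.~V Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020), 735--773.
\bibitem{HZ} J.~Huang and P.~Zhou, \emph{Variation of GIT and variation of Lagrangian skeletons II: quasi-symmetric case}, arXiv:2011.06114.
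\bibitem{Jantzen} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{Kempf} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.
\bibitem{Luna} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.
\bibitem{Nironi} F.~Nironi, \emph{Grothendieck duality for Deligne-Mumford stacks}, arXiv:0811.1955.
\bibitem{SVdB} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67. Statements are quoted from arXiv:1502.05240.
\bibitem{SVdB2} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, Selecta Math. \textbf{27} (2021), arXiv:1603.02858.
\bibitem{Teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.
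\bibitem{VdB} M.~Van den Bergh, \emph{Cohen-Macaulayness of modules of covariants}, Invent. Math. \textbf{106} (1991), 389--409.
\bibitem{Weyman} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Univ. Press, 2003.
\end{thebibliography}
\end{document}
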